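\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\sZ{{\mathcal Z}}
\def\sH{{\mathcal H}}
\def\sS{{\mathcal S}}
\def\fA{{\mathfrak A}}
\def\bU{{\mathbf U}}
\def\bj{{\mathbf j}}
\def\be{{\mathbf e}}
\def\bo{{\mathbf 0}}
\def\sfL{{\mathsf L}}
\def\sfM{{\mathsf M}}
\def\sfK{{\mathsf K}}
\def\sft{{\mathsf t}}
\def\la{\lambda}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\om{\omega}
\def\vep{\varepsilon}
\def\gl{{\mathfrak{gl}}}
\def\ro{\operatorname{ro}}
\def\co{\operatorname{co}}
\def\End{\operatorname{End}}

\begin{document}

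\title[A realisation of the quantum affine supergroup]{A realisation of the quantum affine supergroup $\bU(\widehat{\gl}_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realise the quantum loop superalgebra of $\gl_{m|n}$, for all $m,n$ and every parity sequence, by means of affine quantum Schur superalgebras. This gives a basis containing the $R$-matrix generators and a closed formula for the product of a generator with any basis element. The realisation has a form over $\ZZ[v,v^{-1}]$ which maps onto every affine quantum Schur superalgebra, and the modified form has a canonical basis lifting the canonical bases of all these algebras.
\end{abstract}

\maketitle

A presentation of an algebra does not show how large the algebra is or how its elements multiply. A realisation supplies this information in the form of a basis and explicit multiplication rules. For quantum $\gl_n$, Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} found such a basis inside the product of all quantum Schur algebras. Their construction also leads to an integral form \cite{Fu}, to integral Schur--Weyl duality, and to the canonical basis of the modified quantum group.

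This theory has been extended in two separate directions. Du and Gu \cite{DG} realised the quantum supergroup $\bU(\gl_{m|n})$ over $\mathbb Q(v)$, using the quantum Schur superalgebras of \cite{DR}; see \cite{DG2,DGZ1,DGZ2,DZ} for canonical bases and other proofs. Du and Fu \cite{DF1,DF2}, following \cite{Lu2,DDF}, realised the quantum loop algebra of $\gl_n$, together with its integral form and the canonical basis of its modified form. In the case which is both affine and super, the $R$-matrix presentation and its PBW basis are known \cite{Zh,LZ,XLZ}, and Schur--Weyl dualities and Schur superalgebras have been studied \cite{Fl,Su,Cu}. To our knowledge, however, no BLM realisation of the quantum loop superalgebra has been given.

In this paper we obtain one, with no restriction on $m$, $n$ or the parity sequence. In particular, $m=n$ is allowed. The realisation is Theorem \ref{main}, its integral version is Theorem \ref{integral}, and the canonical basis is given in Theorem \ref{canonical}. The finite case treated in \cite{DG} appears as a subalgebra. As in \cite{DF1}, the central charge is trivial throughout.

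There is an obstacle to combining \cite{DG} with \cite{DF1}. The generators used by Du and Fu are attached to semisimple representations of a cyclic quiver, and those of dimension $(k,\ldots,k)$ provide what the Chevalley generators miss. When $mn\neq0$, some simple root is odd and these elements do not exist for $k\geq2$. We use instead the $R$-matrix generators, indexed periodically as in \cite{Ne}. We construct them as products of constant $R$-matrices which wind infinitely often around the tensor factors. Their action on the standard basis is then a sum over staircase paths in a matrix. Without the periodicity, such products are the familiar row operators of coloured vertex models (see, e.g., \cite{BW}). The overall plan, with uniform spanning sets and a triangular relation, is that of \cite{BLM,DG}.

The sections are arranged as follows. Affine quantum Schur superalgebras and their standard bases are set up in \S1. The winding products are studied in \S2, and the key multiplication formula is proved in \S3. It is made independent of the degree in \S4 and yields a triangular relation in \S5. We check the defining relations in \S6 and prove the realisation in \S7. The last two sections treat the integral form and the canonical basis.

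Throughout, $\sZ=\ZZ[v,v^{-1}]$, $\FF=\mathbb Q(v)$, $[a]=\frac{v^a-v^{-a}}{v-v^{-1}}$ and $[a]^!=[1]\cdots[a]$. Fix $N=m+n\geq1$ and an $N$-periodic parity function $\ZZ\to\{0,1\}$, $i\mapsto\hat i$, with $m$ zeros and $n$ ones in each period. Put
$$v_i=v^{(-1)^{\hat i}},\qquad \ga=v-v^{-1},\qquad \ga_i=v_i-v_i^{-1},\qquad \chi_i=(-1)^{\hat i}v_i.$$
Elements of $\ZZ^N$ are regarded as $N$-periodic sequences, and $\be_i=\be_{i+N}$ are the unit vectors. Tensor products obey the Koszul sign rule. A \emph{unit} is an element $\pm v^a$.

\section{Preliminaries}

Let $V$ be the free $\sZ$-supermodule with basis $\om_i$ $(i\in\ZZ)$, where $\om_i$ has parity $\hat i$. Let $e_{i,j}$ be the matrix units and let $z\om_i=\om_{i+N}$. On $V\otimes V$ we have the super permutation $P=\sum(-1)^{\hat j}e_{i,j}\otimes e_{j,i}$ and the operators
\begin{equation}\label{R}
R=\sum_{i,j}v_i^{\delta_{i,j}}e_{i,i}\otimes e_{j,j}+\sum_{i<j}\ga_j\,e_{i,j}\otimes e_{j,i},\qquad R'=PRP,\qquad T=PR.
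\end{equation}
They are even and commute with $z\otimes z$. The formula for $R'$ is that for $R$ with $i<j$ replaced by $i>j$. The operator $T$ acts on $\om_i\otimes\om_j$ as $P$ if $i<j$, as $\chi_i$ if $i=j$, and as $P+\ga$ if $i>j$. Hence $(T-v)(T+v^{-1})=0$. It is well known (see \cite{Zh,LZ}) that $R$ satisfies the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. Equivalently, $T$ satisfies the braid relation.

For $r\geq1$, let $I(r)$ be the set of functions $f:\ZZ\to\ZZ$ with $f(k+r)=f(k)+N$. The vectors $\om_f=\om_{f(1)}\otimes\cdots\otimes\om_{f(r)}$ form a basis of $V^{\otimes r}$. We call $k$ a \emph{position} and $f(k)$ its \emph{value}. For $x\in\End(V)$ and $1\leq k\leq r$, let $x^{(k)}$ denote $x$ acting on the $k$th factor. Extend this to all $k\in\ZZ$ by $x^{(k+r)}=(z^{-1}xz)^{(k)}$. Thus $e_{c,d}^{(k)}\om_f=0$ unless $f(k)=d$. In that case the operator changes, up to sign, $f(k)$ to $c$ and all $f(k+tr)$ accordingly.

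Let $\rho$ be the operator which moves the last tensor factor to the front by a super permutation and applies $z^{-1}$ to it. Then $\rho x^{(k)}\rho^{-1}=x^{(k+1)}$. For $r\geq2$, let $T_k=T_{k+r}$ be the image of $T$ under $x\otimes y\mapsto x^{(k)}y^{(k+1)}$. The operators $\rho^{\pm1}$ and $T_k$ define an action of the extended affine Hecke algebra $\sH(r)$. This algebra has the usual basis $T_w$, indexed by the group $W$ of bijections $w$ of $\ZZ$ with $w(k+r)=w(k)+r$. We write $s_k\in W$ for the simple reflections.

\begin{definition}
The \emph{affine quantum Schur superalgebra} is $\sS(r)=\End_{\sH(r)}(V^{\otimes r})$. We set $V^{\otimes0}=\sS(0)=\sZ$.
\end{definition}

The \emph{weight} $\la\in\NN^N$ of $f$ is given by $\la_i=|f^{-1}(i)|$. Let $1_\la\in\sS(r)$ be the projection onto the weight space, and put $K_i=\sum_\la v_i^{\la_i}1_\la$. Let $f_\la$ be the weakly increasing function of weight $\la$ which maps $[1,r]$ into $[1,N]$, and put $\om_\la=\om_{f_\la}$. The stabiliser $W_\la$ of $f_\la$ is generated by the $s_k$ with $f_\la(k)=f_\la(k+1)$. The corresponding $T_k$ act on $\om_\la$ by $\chi_{f_\la(k)}$.

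\begin{lemma}\label{induced}
The $\sH(r)$-module $1_\la V^{\otimes r}$ is induced from the module $\sZ\om_\la$ of the Hecke algebra of $W_\la$. It is generated by any one vector $\om_f$ of weight $\la$.
\end{lemma}
\begin{proof}
We have $f=f_\la d^{-1}$ for a unique $d$ which is shortest in $dW_\la$. When $T_d$ is applied to $\om_\la$ along a reduced expression, only the case $i<j$ of the action of $T$ occurs. Hence $T_d\om_\la=\pm\om_f$. This proves the first assertion, and the second follows because $T_d$ is invertible.
\end{proof}

Let $\Theta$ be the set of matrices $A=(a_{i,j})_{i,j\in\ZZ}$ over $\NN$ such that $a_{i+N,j+N}=a_{i,j}$, every row has finite support, and $a_{i,j}\leq1$ whenever $\hat i\neq\hat j$. We call the pairs $(i,j)$ \emph{cells}. Let $\ro(A),\co(A)\in\NN^N$ be the row and column sums, and let $|A|$ be the sum of the entries in $N$ consecutive rows. Put $\Theta(r)=\{A\in\Theta\mid |A|=r\}$, and let $\Theta^\pm$ consist of the $A\in\Theta$ with zero diagonal. We write $E_{i,j}$ for the periodic matrix units and $A+\la$ for $A+\operatorname{diag}(\la)$.

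As in \cite{DZ}, a polynomial superalgebra is convenient for recording signs. Let $x_{i,j}=x_{i+N,j+N}$ be supercommuting variables of parity $\hat i+\hat j$. Fix a total order on the cells modulo $(N,N)$ in which those above the diagonal precede those below it. Let $x^A=\prod x_{i,j}^{a_{i,j}}$ be the ordered product.

For $A\in\Theta(r)$, put $\mu=\co(A)$ and $g=f_\mu$, and call $g^{-1}(j)$ the $j$th \emph{block}. Let $I(A)$ be the set of $f\in I(r)$ which take the value $i$ exactly $a_{i,j}$ times on the $j$th block, for all $i,j$. For $f\in I(A)$, define
\begin{equation}\label{tildeomega}
\tilde\om_f=\vep_f\,e^{(1)}_{f(1),g(1)}\cdots e^{(r)}_{f(r),g(r)}\om_\mu,
\qquad\text{where }\ x_{f(1),g(1)}\cdots x_{f(r),g(r)}=\vep_fx^A.
\end{equation}
Thus $\tilde\om_f=\pm\om_f$. An \emph{ascending pair} of $f$ is a pair of positions $k<k'$ in one block with $f(k)<f(k')$. Let $\pi(f)$ be the product of the factors $v_{g(k)}^{-1}$ over all ascending pairs in $[1,r]$.

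\begin{lemma}\label{basis}
For $A\in\Theta(r)$ and $\mu=\co(A)$, there is a unique $[A]\in\sS(r)1_\mu$ with
$$[A]\om_\mu=\sum_{f\in I(A)}\pi(f)\,\tilde\om_f.$$
These elements form a $\sZ$-basis of $\sS(r)$, and $[\operatorname{diag}(\mu)]=1_\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{induced}, evaluation at $\om_\mu$ identifies $\sS(r)1_\mu$ with the set of vectors $y$ such that $T_ky=\chi_jy$ whenever $g(k)=g(k+1)=j$. Fix such a $k$.

If $f(k)=f(k+1)=i$, the condition says that $\om_f$ has coefficient $0$ in $y$ unless $\hat i=\hat j$. If $f(k)<f(k+1)$, the $\chi_j$-eigenspace of $T_k$ in the span of $\om_f$ and $\om_{fs_k}$ is spanned by $\om_f+\chi_jP_k\om_f$, where $P_k$ is $P$ acting at $k,k+1$. Now \eqref{tildeomega} gives $P_k\tilde\om_f=(-1)^{\hat j}\tilde\om_{fs_k}$, and $\pi(fs_k)=v_j\pi(f)$. So the displayed vector satisfies all the conditions.

The same discussion shows that the coefficients of $y$ on a $W_\mu$-orbit are determined by any one of them, and that they vanish unless the orbit is some $I(A)$. Since the $\pi(f)$ are units, we obtain a basis.
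\end{proof}

\section{Periodic transfer operators}

Let $R_k$ and $R'_k$ be the operators on $V\otimes V^{\otimes r}$ obtained from $R$ and $R'$ by $x\otimes y\mapsto x\otimes y^{(k)}$. We call the first factor \emph{auxiliary}. For an interval $J=[k',k'']$ of any length, put
$$L^J=R_{k''}\cdots R_{k'+1}R_{k'}=\sum e_{i,j}\otimes L^J_{i,j},\qquad
M^J=R'_{k'}R'_{k'+1}\cdots R'_{k''}=\sum e_{i,j}\otimes M^J_{i,j}.$$
The matrix $L^J$ is upper triangular and $M^J$ is lower triangular.

Let $h>l$. An \emph{$(h,l)$-chain} for $f\in I(r)$ is a sequence of positions $k_1<\cdots<k_p$ with
$$h>f(k_1)>\cdots>f(k_p)=l.$$
These positions are pairwise incongruent modulo $r$. Put $c_0=h$, $c_s=f(k_s)$, $k_0=-\infty$ and $k_{p+1}=+\infty$. Let $n_s$ be the number of positions strictly between $k_s$ and $k_{s+1}$ which have value $c_s$. For $h<l$, make the same definitions with all inequalities reversed and $\pm\infty$ interchanged. For $h\neq l$, define
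\begin{equation}\label{chain}
t_{h,l}\,\om_f=\sum_{(h,l)\text{-chains}}\ga_{c_1}\cdots\ga_{c_{p-1}}\Big(\prod_{s=0}^pv_{c_s}^{n_s}\Big)\,e^{(k_1)}_{c_0,c_1}\cdots e^{(k_p)}_{c_{p-1},c_p}\,\om_f.
\end{equation}
The sum is finite, and $t_{h+N,l+N}=t_{h,l}$. For $r=0$ we set $t_{h,l}=0$ and $K_i=1$.

\begin{lemma}\label{limit}
Suppose that $J$ contains all positions whose value under $f$ lies weakly between $h$ and $l$. Then the following equalities hold on $\om_f$:
$$L^J_{l,h}=\ga_ht_{h,l}\quad(h>l),\qquad M^J_{l,h}=\ga_ht_{h,l}\quad(h<l),\qquad L^J_{h,h}=M^J_{h,h}=K_h.$$
\end{lemma}
\begin{proof}
Expand $L^J$ using \eqref{R}. The auxiliary index starts at $h$ and visits the positions from left to right. Suppose that it equals $c$ on reaching a position whose current value is $c'$. Either nothing changes, with factor $v_c^{\delta_{c,c'}}$, or $c'<c$ and the two are exchanged, with coefficient $\ga_c$. So the auxiliary index never increases.

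Suppose that an exchange takes place at $k$. At any later position $k+tr$, both the original value and the current value are at least $c'+N$, and so exceed the auxiliary index. Thus no exchange is possible there, and the factor is $1$ whichever of the two values is used. Consequently the exchanges take place along a chain for the original function $f$, and all factors may be read off from $f$.

It remains to check the sign. The operators $e^{(k_s)}_{c_{s-1},c_s}$ act on distinct tensor factors, so they supercommute. Hence
$$(e_{c_p,c_{p-1}}\otimes e^{(k_p)}_{c_{p-1},c_p})\cdots(e_{c_1,c_0}\otimes e^{(k_1)}_{c_0,c_1})=e_{l,h}\otimes e^{(k_1)}_{c_0,c_1}\cdots e^{(k_p)}_{c_{p-1},c_p}.$$
This proves the formulas for $L^J$. For $M^J$, reverse all inequalities.
\end{proof}

Let $L$ and $M$ denote the limits of $L^J$ and $M^J$ as $J$ exhausts $\ZZ$. They are periodic triangular matrices.

\begin{proposition}\label{commute}
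All $t_{h,l}$ belong to $\sS(r)$.
\end{proposition}
\begin{proof}
We have $\rho L^J\rho^{-1}=L^{J+1}$, so $\rho$ commutes with $L$. Let $r\geq2$ and fix $k$. Choose a large $J$ which separates none of the pairs $\{k+tr,k+1+tr\}$. Then $L^J$ is a product of factors $R_{q+1}R_q$ with $q\equiv k$, and factors $R_q$ with $q\not\equiv k,k+1 \pmod r$. The former commute with $T_q=T_k$ by the Yang--Baxter equation. The latter act on other tensor factors than $T_k$ does. So $T_k$ commutes with $L$. The same argument applies to $M$, with the factors $R'_qR'_{q+1}$.
\end{proof}

For $1\leq k\leq r$, let $L^{(k)}$ and $M^{(k)}$ be the matrices $L$ and $M$ of the case $r=1$, with entries acting on the $k$th factor of $V^{\otimes r}$. Put
$$\widehat L=L^{(r)}\cdots L^{(1)},\qquad \widehat M=M^{(1)}\cdots M^{(r)}.$$
These differ from $L$ and $M$ in general, but they agree with them on sufficiently separated vectors.

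\begin{lemma}\label{separate}
If $f(k)-f(k+1)>|h-l|$ for $1\leq k<r$, then $L_{l,h}\om_f=\widehat L_{l,h}\om_f$ and $M_{l,h}\om_f=\widehat M_{l,h}\om_f$.
\end{lemma}
\begin{proof}
The matrix $\widehat L$ is the product of the same $R_k$ as $L$, but the positions congruent to $1$ are visited first, then those congruent to $2$, and so on. The proof of Lemma \ref{limit} used only that each residue class is visited in increasing order. So \eqref{chain} also computes $\widehat L_{l,h}$, with the new order on positions.

Only positions with value between $h$ and $l$ enter \eqref{chain}. If $k+tr$ and $k'+t'r$ are two of them, with $1\leq k<k'\leq r$, then
$$(t'-t)N\geq f(k)-f(k')-|h-l|>0.$$
So the two orders agree on these positions. The proof for $M$ is the same.
\end{proof}

\section{The key multiplication formula}

For $h>l$, a \emph{staircase} $\Ga$ from $h$ to $l$ consists of integers
$$h=c_0>c_1>\cdots>c_p=l,\qquad b_1<b_2<\cdots<b_p\qquad(p\geq1).$$
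We identify $\Ga$ with the following path of cells. It enters from the far left along row $c_0$ and follows this row to column $b_1$. It then follows this column to row $c_1$, follows that row to column $b_2$, and so on. Finally it leaves to the far right along row $c_p$. The cells $(c_{s-1},b_s)$ are its \emph{positive corners} and the cells $(c_s,b_s)$ are its \emph{negative corners}. For $h<l$, reverse all inequalities and interchange left and right.

A staircase has exactly one cell on each diagonal $i-j=\text{const}$. In particular, no two of its cells are congruent modulo $(N,N)$. For $A\in\Theta$, put
$$A_\Ga=A+\sum_{s=1}^p(E_{c_{s-1},b_s}-E_{c_s,b_s}).$$
Suppose that $A_\Ga\in\Theta$. Let $D_s=x_{c_{s-1},b_s}\,\partial/\partial x_{c_s,b_s}$, with left derivatives. Let $\vep(\Ga,A)$ be the sign of the nonzero integer $\epsilon$ such that $D_1\cdots D_px^A=\epsilon\, x^{A_\Ga}$. Give each cell $(i,j)$ of $\Ga$ the weight
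$$w_{i,j}=\begin{cases}
v_i^{a_{i,j}},&\text{at a non-corner cell of a horizontal segment};\\
v_j^{a_{i,j}},&\text{at a non-corner cell of a vertical segment};\\
[a_{i,j}+1],&\text{at a positive corner};\\
v_j^{a_{i,j}-1},&\text{at a negative corner}.
\end{cases}$$
Almost all these weights are $1$, so we may define
\begin{equation}\label{kappa}
\kappa(\Ga,A)=\vep(\Ga,A)\,\ga_{c_1}\cdots\ga_{c_{p-1}}\prod_{(i,j)\in\Ga}w_{i,j}.
\end{equation}

\begin{theorem}\label{key}
For $h\neq l$ and $A\in\Theta(r)$, we have in $\sS(r)$
$$t_{h,l}\,[A]=\sum_\Ga\kappa(\Ga,A)\,[A_\Ga],$$
where $\Ga$ runs over the staircases from $h$ to $l$ with $A_\Ga\in\Theta$.
\end{theorem}
\begin{proof}
We treat $h>l$. The other case follows by reversing the orders on positions and values, which preserves ascending pairs.

Put $\mu=\co(A)$. By Proposition \ref{commute}, $t_{h,l}[A]$ is a combination of elements $[B]$ with $\co(B)=\mu$. Fix such a $B=(b_{i,j})$, and let $f'\in I(B)$ be weakly increasing on every block. The coefficient of $[B]$ is $\pi(f')^{-1}$ times the coefficient of $\tilde\om_{f'}$ in $t_{h,l}[A]\om_\mu$.

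By \eqref{chain}, the latter is a sum over functions $f\in I(A)$ and chains $(k_s)$ for $f$ such that $f'$ arises from $f$ by changing $f(k_s)=c_s$ to $c_{s-1}$. Since $f'$ decreases strictly along the chain, the $k_s$ lie in distinct blocks $b_1<\cdots<b_p$. We obtain a staircase $\Ga$ with $A_\Ga=B$. Conversely, given such a $\Ga$, choose for each $s$ a position $k_s$ in block $b_s$ with $f'(k_s)=c_{s-1}$. These positions are pairwise incongruent. Changing their values to $c_s$ gives an $f\in I(A)$ for which they form a chain. We now fix $\Ga$ and sum over these choices.

First consider the sign. When $e^{(k)}_{c,d}$ is applied to the product of matrix units in \eqref{tildeomega}, it passes the factors to the left of the one that it changes. The resulting sign is the one which occurs when an operator $x_{c,b}\,\partial/\partial x_{d,b}$ acts on the corresponding factor of $x_{f(1),g(1)}\cdots x_{f(r),g(r)}$. Hence
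$$e^{(k_1)}_{c_0,c_1}\cdots e^{(k_p)}_{c_{p-1},c_p}\,\tilde\om_f=\vep(\Ga,A)\,\tilde\om_{f'}.$$

Next consider the powers of $v$. The blocks not containing any $k_s$ contribute to $\prod_sv_{c_s}^{n_s}$ exactly the weights of the horizontal non-corner cells.

Now fix $s$, and write $b=b_s$, $c=c_{s-1}$, $d=c_s$ and $\alpha=a_{c,b}$. The function $f'$ takes the value $c$ at $\alpha+1$ positions of block $b$. Suppose that $\tau$ of them precede $k_s$, so that $0\leq\tau\leq\alpha$. Block $b$ may also contain a translate of another $k_{s'}$. If so, the values of $f$ and $f'$ there are both less than $d$ (when $s'>s$) or both greater than $c$ (when $s'<s$). Such a position forms an ascending pair with $k_s$ for both $f$ and $f'$, and it affects none of the following counts.

In block $b$, the function $f$ has the value $c$ at $\tau$ positions before $k_s$, and has the value $d$ at no position after $k_s$. This contributes $v_c^\tau$ to $\prod_sv_{c_s}^{n_s}$. On passing from $f'$ to $f$, the position $k_s$ loses $\sum_{d\leq i<c}b_{i,b}$ ascending pairs with earlier positions, and gains $\alpha-\tau$ with later ones. This contributes
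$$v_b^{\,\sigma-\alpha+\tau},\qquad \sigma=\sum_{d\leq i<c}b_{i,b}=(a_{d,b}-1)+\sum_{d<i<c}a_{i,b},$$
to $\pi(f)/\pi(f')$. The factor $v_b^\sigma$ is the product of the weights of the negative corner and the vertical non-corner cells in column $b$. Finally,
$$\sum_{\tau=0}^\alpha v_b^{\tau-\alpha}v_c^\tau=[\alpha+1].$$
Indeed, if $\alpha>0$ then $b_{c,b}\geq2$, which forces $v_b=v_c$. The sums for different $s$ are independent, so the total is $\kappa(\Ga,A)$.
\end{proof}

\begin{remark}
For $|h-l|=1$ we have $p=1$, and Theorem \ref{key} is a formula of the type proved in \cite{BLM,DG} for the Chevalley generators. For $(m,n)=(1,0)$ it is a form of the Pieri rule for Hall--Littlewood polynomials \cite[Ch.~III, \S5]{Mac}. For example,
$$t_{2,0}[E_{2,0}+E_{0,0}]=v[E_{4,0}+E_{0,0}]+\ga[E_{3,0}+E_{1,0}]+[2][2E_{2,0}].$$
\end{remark}

\section{Uniform spanning sets over $\mathbb Q(v)$}

Let $\boldsymbol\sS=\prod_{r\geq0}\FF\otimes\sS(r)$. From now on, $t_{h,l}$ and $K_i$ denote the elements of $\boldsymbol\sS$ whose components were defined above. For a Laurent polynomial $\varphi\in\FF[y_1^{\pm1},\ldots,y_N^{\pm1}]$ and $\la\in\ZZ^N$, write $\varphi(\la)=\varphi(v_1^{\la_1},\ldots,v_N^{\la_N})$. For $A\in\Theta^\pm$ and $\bj\in\ZZ^N$, define
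$$A(\varphi)=\sum_{\la\in\NN^N}\varphi(\la)[A+\la]\in\boldsymbol\sS,\qquad A(\bj)=A(y_1^{j_1}\cdots y_N^{j_N}).$$
Let $\fA$ be the $\FF$-span of all $A(\bj)$. These elements are linearly independent, because a Laurent polynomial which vanishes at all $\la\in\NN^N$ is zero. If $O$ is the zero matrix, then $O(\bj)=K^\bj:=\prod_iK_i^{j_i}$.

Let $A\in\Theta^\pm$ and let $\Ga$ be a staircase. Write $(d,d)$ for the cell of $\Ga$ on the main diagonal, and $A_\Ga^\pm$ for the off-diagonal part of $A_\Ga$. If $A^\pm_\Ga\in\Theta^\pm$, let $\kappa^\pm(\Ga,A)$ be the expression \eqref{kappa} for $A+\la$, with the factor $w_{d,d}$ omitted. Here $\la$ is any vector with positive entries. The result does not depend on $\la$, since the variables $x_{i,i}$ are even.

\begin{proposition}\label{uniform}
For $A\in\Theta^\pm$, $\bj\in\ZZ^N$ and $h\neq l$, we have
\begin{gather}
K_iA(\bj)=v_i^{\ro(A)_i}A(\bj+\be_i),\qquad A(\bj)K_i=v_i^{\co(A)_i}A(\bj+\be_i),\label{K}\\
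t_{h,l}A(\bj)=\sum_\Ga\kappa^\pm(\Ga,A)\,Y_\Ga.\label{t}
\end{gather}
The sum is over the finitely many staircases from $h$ to $l$ with $A_\Ga^\pm\in\Theta^\pm$, and
$$Y_\Ga=\begin{cases}
A_\Ga^\pm(\bj+\be_d),&\text{if $(d,d)$ is not a corner};\\[2pt]
v_d^{j_d}A_\Ga^\pm(\bj+\be_d),&\text{if $(d,d)$ is a negative corner};\\[2pt]
v_d^{-j_d}\,\dfrac{A_\Ga^\pm(\bj+\be_d)-A_\Ga^\pm(\bj-\be_d)}{v_d-v_d^{-1}},&\text{if $(d,d)$ is a positive corner}.
\end{cases}$$
In particular, $t_{h,l}=E_{h,l}(\be_l)$.
\end{proposition}
\begin{proof}
Formulas \eqref{K} follow from $[A]=1_{\ro(A)}[A]1_{\co(A)}$. The sum in \eqref{t} is finite because the negative corners lie in finitely many rows, and each is in the support of $A$ or on the diagonal.

Apply Theorem \ref{key} to each $[A+\la]$, and let $\la'$ be the diagonal of $(A+\la)_\Ga$. In the three cases, the pair $(\la',w_{d,d})$ is
$$(\la,\,v_d^{\la'_d}),\qquad(\la-\be_d,\,v_d^{\la'_d}),\qquad(\la+\be_d,\,[\la'_d]).$$
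In the first two cases $\la'$ runs over $\NN^N$. In the third, the missing $\la'$ have $[\la'_d]=0$. Summing over $\la'$ gives \eqref{t}. For $A=O$, the only staircase has $p=1$ and $b_1=l$, which gives the last assertion.
\end{proof}

\section{A triangular relation}

For a periodic integer matrix $A$ with finitely supported rows, put
$$\|A\|=\sum_{1\leq i\leq N,\ j\in\ZZ}a_{i,j}|i-j|,\qquad Q(A)=\sum_{1\leq i\leq N,\ j\in\ZZ}a_{i,j}(i-j)^2.$$
Write $B\prec A$ if $\|B\|<\|A\|$, or if $\|B\|=\|A\|$ and $Q(B)>Q(A)$. This strict partial order is compatible with addition, and only finitely many $B\in\Theta^\pm$ lie below a given $A$. Let $\fA_{\prec A}$ be the span of the $B(\bj)$ with $B\prec A$. We set $B(\bj)=0$ if $B\notin\Theta^\pm$.

\begin{lemma}\label{leading}
For $A\in\Theta^\pm$ and $h\neq l$, there is a unit $\zeta$ such that
$$t_{h,l}A(\bj)\in\zeta\,[a_{h,l}+1]\,(A+E_{h,l})(\bj+\be_l)+\fA_{\prec A+E_{h,l}}.$$
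\end{lemma}
\begin{proof}
By symmetry, assume $h>l$. The displayed term comes from the staircase with $p=1$ and $b_1=l$. For any $\Ga$, we have
$$\|A_\Ga\|-\|A\|=\sum_s\big(|c_{s-1}-b_s|-|c_s-b_s|\big)\leq h-l.$$
Equality holds only if $b_p\leq c_p=l$, and then all $b_s\leq l$. Moreover,
$$Q(A_\Ga)-Q(A)=(h-l)^2+2\sum_s(c_{s-1}-c_s)(l-b_s).$$
In the case of equality, this exceeds $(h-l)^2$ unless all $b_s=l$. So $A^\pm_\Ga\prec A+E_{h,l}$ for every other staircase.
\end{proof}

For $A\in\Theta^\pm$, let $t^A=\prod t_{h,l}^{a_{h,l}}$, taken in the order fixed in \S1.

\begin{theorem}\label{triangular}
For $A\in\Theta^\pm$ and $\bj\in\ZZ^N$, there is a unit $\zeta$ such that
$$t^AK^\bj\in\zeta\Big(\prod_{1\leq h\leq N,\ l\neq h}[a_{h,l}]^!\Big)A(\bj+\co(A))+\fA_{\prec A}.$$
The elements $t^AK^\bj$ form a basis of $\fA$, and $\fA$ is the subalgebra of $\boldsymbol\sS$ generated by all $t_{h,l}$ and $K_i^{\pm1}$.
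\end{theorem}
\begin{proof}
Lemma \ref{leading} gives $t_{h,l}\fA_{\prec B}\subseteq\fA_{\prec B+E_{h,l}}$. So the first assertion follows by applying that lemma repeatedly, starting from $K^\bj=O(\bj)$. By induction on $\prec$, the $t^AK^\bj$ form a basis of $\fA$. Hence $\fA$ lies in the subalgebra generated by the $t_{h,l}$ and $K_i^{\pm1}$. The reverse inclusion follows from Proposition \ref{uniform}.
\end{proof}

\section{Generators and relations for $\bU(\widehat{\gl}_{m|n})$}

Let $V_0$ be the span of $\om_1,\ldots,\om_N$, so that $V=V_0[z^{\pm1}]$. In this section and the next, $R$ and $P$ are restricted to $V_0\otimes V_0$. Put
$$R(x)=(1-x)R+x\ga P,\qquad\text{so that}\qquad PR(x)=T-xT^{-1}.$$
This is the Perk--Schultz matrix. The Hecke relations for $T$ give the standard identities
\begin{gather}
R_{12}(u/w)R_{13}(u)R_{23}(w)=R_{23}(w)R_{13}(u)R_{12}(u/w),\label{YBE}\\
PR(x^{-1})P\cdot R(x)=v^2+v^{-2}-x-x^{-1}.\label{unitary}
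\end{gather}
To a periodic triangular matrix $X=\sum_{i,j\in\ZZ}e_{i,j}\otimes X_{i,j}$ we attach the series
$$X(u)=\sum_{i,j=1}^N\sum_{t\in\ZZ}e_{i,j}\otimes X_{i,j+tN}\,u^t.$$
This assignment is multiplicative. Upper triangular matrices give power series in $u$, and lower triangular ones give power series in $u^{-1}$.

\begin{definition}[\cite{Zh,LZ}, with $q=v^{-1}$]
The \emph{quantum loop superalgebra} $\bU=\bU(\widehat\gl_{m|n})$ is the $\FF$-superalgebra generated by the entries of a periodic upper triangular matrix $\sfL^+$ and a periodic lower triangular matrix $\sfL^-$. The entry $\sfL^\pm_{i,j}$ has parity $\hat i+\hat j$. The relations are $\sfL^+_{i,i}\sfL^-_{i,i}=\sfL^-_{i,i}\sfL^+_{i,i}=1$ and
\begin{equation}\label{RLL}
R_{12}(u/w)\,\sfL_1^\epsilon(u)\,\sfL_2^{\epsilon'}(w)=\sfL_2^{\epsilon'}(w)\,\sfL_1^\epsilon(u)\,R_{12}(u/w)\qquad(\epsilon,\epsilon'\in\{+,-\}).
\end{equation}
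\end{definition}

The two mixed relations are equivalent, by \eqref{unitary}. Put $\sfM=(\sfL^-)^{-1}$ and
$$\sfK_i=\sfL^+_{i,i}=\sfM_{i,i},\qquad
\sft_{h,l}=\begin{cases}\ga_h^{-1}\sfL^+_{l,h},&\text{if }h>l;\\ \ga_h^{-1}\sfM_{l,h},&\text{if }h<l.\end{cases}$$
The elements $\sft_{h,l}$ and $\sfK_i^{\pm1}$ generate $\bU$.

\begin{theorem}\label{hom}
There is a superalgebra homomorphism $\eta=(\eta_r)_{r\geq0}:\bU\to\boldsymbol\sS$ with $\eta(\sft_{h,l})=t_{h,l}$ and $\eta(\sfK_i)=K_i$.
\end{theorem}
\begin{proof}
The case $r=0$ is trivial. For $r=1$, every chain has $p=1$. Writing $x=uz$, we find from \eqref{chain} that
$$L(u)=R+\frac{x\ga P}{1-x}=\frac{R(x)}{1-x},\qquad
M(u)=R'+\frac{x^{-1}\ga P}{1-x^{-1}}=\frac{PR(x^{-1})P}{1-x^{-1}}.$$
By \eqref{unitary}, $M(u)^{-1}$ is also a scalar series in $x^{-1}$ times $R(x)$. So \eqref{YBE} shows that $\sfL^+\mapsto L$, $\sfL^-\mapsto M^{-1}$ defines a representation of $\bU$ on $\FF\otimes V$.

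The defining relations are preserved under products of matrices whose entries supercommute with one another. Hence, for every $r$, there is a representation $\hat\eta$ of $\bU$ on $\FF\otimes V^{\otimes r}$ with $\sfL^+\mapsto\widehat L$ and $\sfM\mapsto\widehat M$.

Let $X$ be a noncommutative polynomial which vanishes on the generators $\sft_{h,l},\sfK_i^{\pm1}$ of $\bU$. We must show that its value $X_r$ on the operators $t_{h,l},K_i^{\pm1}$ on $\FF\otimes V^{\otimes r}$ is zero. Let $\delta$ bound the sum of the numbers $|h-l|$ in each word of $X$. Take $f$ with $f(k)-f(k+1)>\delta$ for $1\leq k<r$.

An operator $t_{h,l}$ moves the values $f(1),\ldots,f(r)$ in one direction, by a total of $|h-l|$. So it reduces each gap by at most $|h-l|$. Therefore Lemma \ref{separate} applies to every letter of every word in turn, and
$$X_r\om_f=\hat\eta(X)\om_f=0.$$
Such an $f$ exists in every weight. By Lemma \ref{induced}, $\om_f$ generates its weight space over $\sH(r)$. Since $X_r$ commutes with $\sH(r)$ by Proposition \ref{commute}, it follows that $X_r=0$.
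\end{proof}

\section{Realisation of the quantum affine supergroups}

Define $\sft^A$ and $\sfK^\bj$ in the same way as $t^A$ and $K^\bj$. The next lemma is a version of the easy half of the PBW theorem of \cite{LZ}. We include a proof, since our generators and order are different.

\begin{lemma}\label{span}
The elements $\sft^A\sfK^\bj$, for $A\in\Theta^\pm$ and $\bj\in\ZZ^N$, span $\bU$.
\end{lemma}
\begin{proof}
Take $\epsilon=+$ in \eqref{RLL} and compare the coefficients of $u^0$. Both $R$ and $\sfL^+(0)$ are upper triangular in the first tensor factor. Taking the $i$th diagonal entry in that factor gives
$$\sfK_i\sfL^\pm(w)\sfK_i^{-1}=\Delta_i^{-1}\sfL^\pm(w)\Delta_i,\qquad \Delta_i=\sum_{j=1}^Nv_i^{\delta_{i,j}}e_{j,j}\quad(1\leq i\leq N).$$
So the $\sfK_i$ commute with each other, and commute with each $\sft_{h,l}$ up to a power of $v$.

Next, $R(u/w)$ is invertible as a power series in $u$ and $w^{-1}$, and
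$$\sfL_1^+(u)\sfL_2^-(w)=R_{12}(u/w)^{-1}\sfL_2^-(w)\sfL_1^+(u)R_{12}(u/w).$$
Thus each product $\sfL^+_{i,j}\sfL^-_{i',j'}$ is a finite combination of products in the opposite order. Hence $\bU=\bU^-\bU^+$, where $\bU^\pm$ is generated by the entries of $\sfL^\pm$. The algebra $\bU^-$ lies in the algebra generated by the entries of $\sfM$ and the $\sfK_i^{-1}$. It now suffices to show that the algebra generated by the entries of $\sfL^+$, and that generated by the entries of $\sfM$, are spanned by ordered monomials, in any given order, with odd generators occurring at most once.

Let $\mathcal O=\mathbb Q[v]_{(v-1)}$, and let $\mathcal B$ be the $\mathcal O$-algebra defined by generators $\sfL^+_{i,j}$ and the relation \eqref{RLL} with $\epsilon=\epsilon'=+$. It is bigraded by giving $\sfL^+_{i,j}$ the degree $(1,j-i)$, and each component is finitely generated over $\mathcal O$. Modulo $v-1$ we have $R(x)=1-x$, so the relation becomes
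$$(w-u)\big(\sfL^+_1(u)\sfL^+_2(w)-\sfL^+_2(w)\sfL^+_1(u)\big)=0.$$
Thus the generators supercommute in $\mathcal B/(v-1)\mathcal B$, and the ordered monomials span this quotient. By Nakayama's lemma they span $\mathcal B$, and hence they span $\bU^+$. The same argument applies to $\sfM$, which satisfies $R_{12}(u/w)\sfM_2(w)\sfM_1(u)=\sfM_1(u)\sfM_2(w)R_{12}(u/w)$.
\end{proof}

\begin{theorem}\label{main}
For all $m,n$ and every parity function, $\eta$ is an isomorphism from $\bU(\widehat\gl_{m|n})$ onto $\fA$. Thus $\bU(\widehat\gl_{m|n})$ has the basis
$$\{A(\bj)\mid A\in\Theta^\pm,\ \bj\in\ZZ^N\}.$$
This basis contains the generators $\sfK_i^{\pm1}=O(\pm\be_i)$ and $\sft_{h,l}=E_{h,l}(\be_l)$, and the multiplication is given by \eqref{K} and \eqref{t}.
\end{theorem}
\begin{proof}
By Theorems \ref{hom} and \ref{triangular}, $\eta$ sends the spanning family of Lemma \ref{span} to a basis of $\fA$.
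\end{proof}

\begin{remark}
Call $A$ \emph{finite} if it is a sum of matrices $E_{i,j}$ with $1\leq i,j\leq N$. If $A$ is finite and $1\leq h,l\leq N$, then all matrices in \eqref{t} are finite. So the proof of Theorem \ref{triangular} shows that the $A(\bj)$ with $A$ finite form a basis of the subalgebra generated by the constant terms of $\sfL^\pm(u)$. This subalgebra is $\bU(\gl_{m|n})$; see \cite{Zh,LZ}. For the standard parity function, we thus recover the realisation of \cite{DG}, with a different normalisation.
\end{remark}

\section{The integral form}

We identify $\bU$ with $\fA$. Grade the Laurent polynomials by $(\ZZ/2)^N$, with $\deg y_i=\be_i$, and put
$$\deg A(\bj)=\bj+\sum_{1\leq i\leq N,\ j>i}a_{i,j}(\be_i+\be_j)\in(\ZZ/2)^N.$$

\begin{lemma}
This makes $\bU$ a graded algebra, with $\deg K_i=\be_i$ and $\deg t_{h,l}=\be_{\min(h,l)}$.
\end{lemma}
\begin{proof}
It suffices to show that left multiplication by each generator shifts degrees by the stated amount. For $K_i$ this is \eqref{K}. In \eqref{t}, the term $Y_\Ga$ changes the degree by $\be_d+\sum(\be_i+\be_j)$, where the sum is over the corners $(i,j)$ of $\Ga$ above the diagonal. The part of $\Ga$ above the diagonal joins $(d,d)$ to the infinite end of row $\min(h,l)$. Consecutive corners share a row or a column, alternately. So the sum telescopes modulo $2$ to $\be_d+\be_{\min(h,l)}$.
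\end{proof}

Let $\bU_\sZ$ be the $\sZ$-span of the homogeneous elements of $\bU$ which preserve the lattice $V^{\otimes r}$ for every $r$. It is a $\sZ$-subalgebra. For $\delta\in\{0,1\}^N$ and $\nu\in\NN^N$, put
$$\varphi_{\delta,\nu}=\prod_{i=1}^Ny_i^{\delta_i}\prod_{s=1}^{\nu_i}\frac{y_iv_i^{1-s}-y_i^{-1}v_i^{s-1}}{v_i^s-v_i^{-s}},
\qquad\text{so that}\qquad
\varphi_{\delta,\nu}(\la)=\prod_{i=1}^Nv_i^{\delta_i\la_i}\begin{bmatrix}\la_i\\ \nu_i\end{bmatrix}.$$
This polynomial is homogeneous of degree $\delta+\nu$.

\begin{lemma}\label{values}
Let $\varphi$ be a Laurent polynomial with $\varphi(\la)\in\sZ$ for all $\la\in\NN^N$. Then $\varphi(\la)\in\sZ$ for all $\la\in\ZZ^N$. If $\varphi$ is homogeneous, it is a $\sZ$-combination of the $\varphi_{\delta,\nu}$.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is an $\FF$-combination of polynomials $\psi_\nu$ $(\nu\in\NN^N)$ with the following properties: $\psi_\nu(\ZZ^N)\subseteq\sZ$; $\psi_\nu(\nu)$ is a unit; and $\psi_\nu(\la)=0$ for $\la\in\NN^N$ unless $\la\geq\nu$ componentwise. Evaluation at $\nu$ and induction on $\sum\nu_i$ then show that the coefficients lie in $\sZ$.

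For the first assertion, multiply $\varphi$ by a monomial to make it a polynomial, and take
$$\psi_\nu=\prod_{i=1}^N\prod_{s=0}^{\nu_i-1}\frac{y_i-v_i^s}{v_i^{\nu_i}-v_i^s}.$$
For the second, take $\psi_\nu=\varphi_{\delta,\nu}$ with $\delta+\nu\equiv\deg\varphi$. These form a basis of the Laurent polynomials of that degree. Indeed, in one variable, each step $\nu\mapsto\nu+1$ extends the range of exponents by exactly one monomial, alternately at the two ends.
\end{proof}

For $A\in\Theta^\pm$, let $E^{(A)}$ be the ordered product of the elements $(a_{h,l}E_{h,l})(\bo)$.

\begin{theorem}\label{integral}
\begin{enumerate}
\item The elements $A(\varphi_{\delta,\nu})$, with $A\in\Theta^\pm$, $\delta\in\{0,1\}^N$ and $\nu\in\NN^N$, form a $\sZ$-basis of $\bU_\sZ$. In particular, their $\sZ$-span is an algebra, and $\bU=\FF\otimes\bU_\sZ$.
\item The products $E^{(A)}O(\varphi_{\delta,\nu})$ also form a $\sZ$-basis of $\bU_\sZ$.
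\item For every commutative $\sZ$-algebra $\Bbbk$ and every $r$, the map $\eta_r:\Bbbk\otimes\bU_\sZ\to\Bbbk\otimes\sS(r)$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{basis}, an element $\sum_AA(\varphi_A)$ preserves all the lattices if and only if $\varphi_A(\NN^N)\subseteq\sZ$ for all $A$. If the element is homogeneous, then so is each $\varphi_A$. Now apply Lemma \ref{values}.

(2) By Theorem \ref{triangular}, $\fA_{\prec B}$ is spanned by the $t^CK^\bj$ with $C\prec B$. Moreover, $(pE_{h,l})(\bo)$ is a unit times $t_{h,l}^pK_l^{-p}/[p]^!$ modulo $\fA_{\prec pE_{h,l}}$. Lemma \ref{leading} and Theorem \ref{triangular} therefore give $E^{(A)}\in\zeta A(\bo)+\fA_{\prec A}$ for a unit $\zeta$. Hence
$$E^{(A)}O(\varphi)\in\zeta A(\varphi')+\fA_{\prec A},\qquad\text{where }\varphi'(\la)=\varphi(\la+\co(A)).$$
By Lemma \ref{values}, $\varphi\mapsto\varphi'$ is an automorphism of the $\sZ$-span of the $\varphi_{\delta,\nu}$. The given products lie in $\bU_\sZ$, so (2) follows from (1) by induction on $\prec$.

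(3) If $A\in\Theta^\pm$ and $A+\la\in\Theta(r)$, then $\eta_r(A(\varphi_{\bo,\la}))=[A+\la]$.
\end{proof}

For $n=0$, the elements in (1) are those used in \cite{Fu,DF2} to realise the Lusztig form.

\section{Canonical bases}

The bar involution of $\sH(r)$ is given by $\bar v=v^{-1}$, $\bar\rho=\rho$ and $\overline{T_k}=T_k^{-1}$. By Lemma \ref{induced}, the rule $\overline{x\om_\la}=\bar x\om_\la$ defines an involution of $V^{\otimes r}$. Conjugation by it gives ring involutions of $\sS(r)$ and $\boldsymbol\sS$. These fix every $1_\la$, so $\overline{K_i}=K_i^{-1}$.

\begin{lemma}\label{bartri}
For $A\in\Theta(r)$, we have $\overline{[A]}\in[A]+\sum_{Q(B)<Q(A)}\sZ[B]$.
\end{lemma}
\begin{proof}
Put $\mu=\co(A)$ and $g=f_\mu$. For $f\in I(B)$ with $\co(B)=\mu$, we have $Q(B)=\sum_{k=1}^r(f(k)-g(k))^2$. Recall that $\overline{T_d}-T_d$ is a combination of the $T_w$ with $w<d$ in the Bruhat order. So $\overline{\om_f}-\om_f$ is a combination of vectors $\om_{f'}$, where $f'$ arises from $f$ by a nonempty sequence of moves. Each move periodically interchanges two values $f(k)>f(k')$ with $k<k'$.

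Such a move changes the sum of squares by $-2(f(k)-f(k'))(g(k')-g(k))\leq0$. Equality holds only if $k$ and $k'$ are in one block. In that case the matrix is unchanged and the number of ascending pairs increases. Thus, apart from $A$, only matrices with smaller $Q$ occur in $\overline{[A]}\om_\mu=\overline{[A]\om_\mu}$. The element of $I(A)$ without ascending pairs cannot be reached from any other element of $I(A)$, and its coefficient in $[A]\om_\mu$ is $\pm1$. So $[A]$ has coefficient $1$ in $\overline{[A]}$.
\end{proof}

The generators $t_{h,l}$ are not bar invariant. To control their images, we pass to a larger rank, a device also used in \cite{FS}.

\begin{proposition}\label{barstable}
The bar involution of $\boldsymbol\sS$ preserves $\fA$.
\end{proposition}
\begin{proof}
Consider the parity function of period $3N$ which takes the value $\hat i$ at $3i$ and $0$ elsewhere. We mark the corresponding objects with a prime, and order the cells $(3i,3j)$ as we ordered the cells $(i,j)$. Let $e\in\boldsymbol\sS'$ be the sum of the $1_\la$ with $\la$ supported on $3\ZZ$. The map $\om_i\mapsto\om'_{3i}$ identifies $\boldsymbol\sS$ with $e\boldsymbol\sS'e$, compatibly with the standard bases and the bar involutions. By the definition of $A(\bj)$, we have $e\fA'e\subseteq\fA$ and $e\,t'_{3h,3l}\,e=t_{h,l}$.

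Let $\mathfrak B=\fA'\cap\overline{\fA'}$. This is a subalgebra containing the $(K'_i)^{\pm1}$. It suffices to find $x\in\mathfrak B$ with $xe=t'_{3h,3l}\,e$, for then $\overline{t_{h,l}}=e\bar xe\in\fA$. By symmetry, assume $h>l$. All computations below are in the primed algebra.

By Lemma \ref{bartri}, $[E_{c+1,c}+\la]$ is bar invariant. Indeed, a matrix with smaller $Q$ is diagonal, and so cannot have the same row and column sums. Thus $t'_{c+1,c}\in\mathfrak B$. Since $3N\geq3$, formula \eqref{t} gives units $\zeta_i$ such that
\begin{align*}
t'_{c+1,c}t'_{c,c-1}&=\zeta_1E_{c+1,c-1}(\be_{c-1}+\be_c)+\zeta_2(E_{c+1,c}+E_{c,c-1})(\be_{c-1}+\be_c),\\
t'_{c,c-1}t'_{c+1,c}&=\zeta_3(E_{c+1,c}+E_{c,c-1})(\be_{c-1}+\be_c).
\end{align*}
Hence also $t'_{c+1,c-1}\in\mathfrak B$.

Let $d_1>\cdots>d_q$ be the integers between $3h$ and $3l$ which are not divisible by $3$, and put $d_0=3h$. Consecutive terms differ by at most $2$, and $d_q=3l+1$. So
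$$x=t'_{d_0,d_1}t'_{d_1,d_2}\cdots t'_{d_{q-1},d_q}t'_{d_q,3l}\in\mathfrak B.$$
Let $\la$ be supported on $3\ZZ$. In the rows from $d_s$ to $d_{s-1}$, the only nonzero off-diagonal entry of $E_{d_s,3l}+\la$ is at $(d_s,3l)$, and $\la_{d_s}=0$. Thus only one staircase contributes in Theorem \ref{key}, all its weights are $1$, and
$$t'_{d_{s-1},d_s}[E_{d_s,3l}+\la]=[E_{d_{s-1},3l}+\la].$$
Since $t'_{c,3l}=E_{c,3l}(\be_{3l})$ for all $c>3l$, this gives $xe=t'_{3h,3l}\,e$.
\end{proof}

As in \cite{Lu}, the \emph{modified superalgebra} is
$$\dot\bU=\bigoplus_{\mu\in\ZZ^N}\bU1_\mu,\qquad \bU1_\mu=\bU\Big/\sum_i\bU(K_i-v_i^{\mu_i}).$$
The product $x1_\mu\cdot x'1_{\mu'}$ equals $xx'1_{\mu'}$ if $x'$ has weight $\mu-\mu'$, and is zero if $x'$ has any other weight. Here $A(\bj)$ has weight $\ro(A)-\co(A)$. By Proposition \ref{barstable}, $\overline{x1_\mu}=\bar x1_\mu$ defines an involution of $\dot\bU$. There are homomorphisms $\dot\eta_r:\dot\bU\to\FF\otimes\sS(r)$ which send $x1_\mu$ to $\eta_r(x)1_\mu$ if $\mu$ is a weight of $V^{\otimes r}$, and to $0$ otherwise. They commute with the bar involutions.

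Let $\widetilde\Theta=\{A+\la\mid A\in\Theta^\pm,\ \la\in\ZZ^N\}$. For $A\in\Theta^\pm$ and $\la\in\ZZ^N$, put
$$[A+\la]=A(\bo)1_{\co(A)+\la}\in\dot\bU.$$
By Theorem \ref{main} and \eqref{K}, these elements form a basis of $\dot\bU$, and
\begin{equation}\label{evaluate}
A(\varphi)1_{\co(A)+\la}=\varphi(\la)[A+\la].
\end{equation}
Let $\dot\bU_\sZ$ be their $\sZ$-span. For $A\in\widetilde\Theta$, the image $\dot\eta_r([A])$ is $[A]$ if $A\in\Theta(r)$, and is zero otherwise.

\begin{theorem}\label{canonical}
\begin{enumerate}
\item $\dot\bU_\sZ$ is a bar-stable $\sZ$-subalgebra of $\dot\bU$.
\item For each $A\in\widetilde\Theta$, there is a unique bar-invariant element
$$\{A\}\in[A]+\sum_{B\in\widetilde\Theta}v^{-1}\ZZ[v^{-1}]\,[B].$$
These elements form a $\sZ$-basis of $\dot\bU_\sZ$.
\item If $A\notin\Theta(r)$, then $\dot\eta_r(\{A\})=0$. The elements $\dot\eta_r(\{A\})$ with $A\in\Theta(r)$ form the canonical basis of $\sS(r)$. That is, $\dot\eta_r(\{A\})$ is the unique bar-invariant element of $[A]+\sum_{B\in\Theta(r)}v^{-1}\ZZ[v^{-1}][B]$.
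\end{enumerate}
\end{theorem}
\begin{proof}
Let $A,A'\in\Theta^\pm$. By Theorem \ref{main} and Proposition \ref{barstable}, both $A(\bo)A'(\bo)$ and $\overline{A(\bo)}$ are finite sums of the form $\sum_BB(\varphi_B)$. Both lie in $\prod_r\sS(r)$, so $\varphi_B(\NN^N)\subseteq\sZ$. By Lemma \ref{values}, $\varphi_B(\ZZ^N)\subseteq\sZ$. Now \eqref{evaluate} proves (1).

For $\overline{A(\bo)}$, Lemma \ref{bartri} shows that $\varphi_A=1$, and that any other $\varphi_B$ vanishes unless $Q(B)<Q(A)$. Hence the conclusion of that lemma holds in $\dot\bU_\sZ$ for every $A\in\widetilde\Theta$, with $\co(B)=\co(A)$. Only finitely many $B\in\widetilde\Theta$ satisfy these two conditions. By \cite[Lem.~24.2.1]{Lu}, an antilinear involution which is unitriangular for an order with finite lower sets has an invariant unitriangular basis whose off-diagonal coefficients lie in $v^{-1}\ZZ[v^{-1}]$. This gives the basis $\{A\}$.

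Finally, in $\dot\bU_\sZ$ or in $\sS(r)$, a bar-invariant element with all coefficients in $v^{-1}\ZZ[v^{-1}]$ is zero. Indeed, if it were nonzero, a nonzero coefficient with $Q(B)$ maximal would be bar invariant. This proves the uniqueness in (2). Applied in $\sS(r)$, it proves (3).
\end{proof}

\end{document}
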